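# Sharp and uniform stability of volume rigidity in $\mathrm{PGL}_n(\mathbb C)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a finite-volume hyperbolic 3-manifold. We show that the distance from a representation $\pi_1M\to\mathrm{PGL}_n(\mathbb C)$ to the geometric one, taken up to conjugacy and truncated at 1, is at most a constant times its volume deficit. This linear rate is optimal. The result proves Guilloux's conjecture for all $M$ and all $n$, and hence the birationality of the peripheral holonomy map. We also prove a stability estimate whose constants do not depend on $M$. For closed $M$ it implies that every non-geometric representation has deficit at least $c_n\min(1,\operatorname{sys}M)$.

## 1. Introduction

Fix $n\ge2$. Put $G=\mathrm{PSL}_2(\mathbb C)$, $H=\mathrm{PGL}_n(\mathbb C)$ and $b=\binom{n+1}3$, and let $r:G\to H$ be the irreducible representation. Let $\Gamma<G$ be a torsion-free lattice and $M=\Gamma\backslash\mathbb H^3$.

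Bucher, Burger and Iozzi [BBI] attach to every $\rho:\Gamma\to H$ its volume, or *Borel invariant*, $\beta(\rho)$. For $n=2$ this is the usual signed volume of a representation [D, K]. They prove that the *deficit*
$$D(\rho)=b\operatorname{Vol}(M)-\beta(\rho)$$
is nonnegative, and that it vanishes exactly when $\rho$ is conjugate to the geometric representation $r|_\Gamma$. Guilloux [G] conjectured that, for cusped $M$, the deficit on the geometric component of the character variety is bounded away from zero outside any neighbourhood of $[r|_\Gamma]$.

### Previous results

* Francaviglia and Savini [FS] proved the case $n=2$: representations whose volumes tend to $\operatorname{Vol}(M)$ converge, after conjugation, to the holonomy. Their proof uses natural maps and gives no rate. They and Savini [S1] extended it to other rank-one groups.
* For $n\ge3$, the best result I know is due to Savini [S2]. It treats finite-index subgroups of the reflection group of the regular ideal tetrahedron, and it assumes that the representations have flag-valued boundary maps.

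### New results

Fix a left-invariant, right-$\mathrm{PU}(n)$-invariant Riemannian distance $d_H$ on $H$, and put $\delta=\min(1,d_H)$. For a finite generating set $S$ of $\Gamma$, let
$$\operatorname{dist}_S(\rho)=\inf_{h\in H}\max_{\gamma\in S}\delta\big(h^{-1}\rho(\gamma)h,\ r(\gamma)\big).$$

**Theorem 1.** For every $n$, $\Gamma$ and $S$ there is a constant $C$ such that every representation $\rho:\Gamma\to H$ satisfies
$$\operatorname{dist}_S(\rho)\le C\,D(\rho).$$
For every cusped $M$ and every $n$, the right side cannot be replaced by a function that is $o(D)$ as $D\to0$.

**Corollary 2.** Guilloux's conjecture holds for every cusped $M$ and every $n$, and it holds on the whole character variety. The restriction map from the geometric component to the product of the character varieties of the cusp groups is birational onto its image.

The first assertion is immediate from Theorem 1. Guilloux [G] proved that it implies the second. For $n=2$, birationality is due to Dunfield [D] and Klaff–Tillmann [KT].

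The next two theorems are uniform in $M$. Let $o\in\mathbb H^3$ be the point fixed by $K=\mathrm{PSU}(2)$, and choose coordinates so that $r(K)\subset\mathrm{PU}(n)$. For $x=\Gamma go\in M$, put
$$\Delta_R(\rho,x)=\inf_{h\in H}\ \max_{\gamma\in\Gamma:\ d(go,\gamma go)\le R}\delta\big(h^{-1}\rho(\gamma)h,\ r(g^{-1}\gamma g)\big).$$
This does not depend on the choice of $g$. It compares $\rho$ with the geometric representation on all loops at $x$ of length at most $R$.

**Theorem 3.** There is a constant $C=C(n,R)$ such that, for all $\Gamma$, all $\rho$ and all $x\in M$,
$$\int_M\Delta_R(\rho,y)^2\,dy\le C\,D(\rho),\qquad \Delta_R(\rho,x)^2\le\frac{C\,D(\rho)}{\operatorname{Vol}B_M(x,1)}.$$

Write $\operatorname{sys}M$ for the length of the shortest closed geodesic.

**Theorem 4.** There is $c_n>0$, depending only on $n$, such that if $M$ is closed and $\rho$ is not conjugate to $r|_\Gamma$, then
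$$D(\rho)\ge c_n\min(1,\operatorname{sys}M).$$
The linear dependence on the systole is optimal as $\operatorname{sys}M\to0$.

For example, let $f:M\to N$ be a map of closed oriented hyperbolic 3-manifolds that is not homotopic to a covering. Applying Theorem 4 to $f_*$ gives a quantitative form of the strict Gromov–Thurston inequality:
$$\operatorname{Vol}M-|\deg f|\operatorname{Vol}N\ge c_2\min(1,\operatorname{sys}M).$$

For $n=2$ and fixed cusped $M$, Theorem 1 can also be obtained by combining [FS] with the Neumann–Zagier expansion [NZ]. To my knowledge, Theorems 3 and 4 are new even for $n=2$.

### Method

As in [T, BBI, S2], we follow a boundary map along the tiling of $\mathbb H^3$ by regular ideal tetrahedra. This produces an approximate conjugating element for each position of the tiling. The difficulty is to show that these elements nearly agree. We do this using a spectral gap for two rotations defined over $\mathbb Q(\sqrt{-3})$, which yields Theorem 3.

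Theorem 1 follows by applying Theorem 3 deep in the cusps. Theorem 4 follows by comparing the quadratic lower bound for $D$ with a cubic upper bound of Chern–Simons type.

Except in §6 and §8, the constants $C,c>0$ depend only on $n$ and on auxiliary choices made independently of $\Gamma$ and $\rho$. Constants $C_R$ may also depend on $R$.

## 2. The Borel cocycle and boundary maps

Let $\mathcal F$ be the manifold of complete flags $F=(0=F^0\subset F^1\subset\dots\subset F^n)$ in $\mathbb C^n$. Give it a $\mathrm{PU}(n)$-invariant Riemannian distance $d$. By compactness,
$$d(h^{-1}F,h'^{-1}F)\le C\,\delta(h,h')\qquad(F\in\mathcal F,\ h,h'\in H).\tag{1}$$
Let $V:\mathbb P^1=\partial\mathbb H^3\to\mathcal F$ be the Veronese map, which satisfies $V(g\xi)=r(g)V(\xi)$.

Write $\operatorname{vol}$ for the signed volume of an ideal tetrahedron, viewed as a function of its vertices or of its cross-ratio $z$. As a function of $z$ it is continuous on $\mathbb P^1$. It attains its maximum $v_3$ only at $\omega=e^{i\pi/3}$, and this maximum is nondegenerate. Hence
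$$v_3-\operatorname{vol}(z)\ge c\min(1,|z-\omega|^2).\tag{2}$$
A *regular tetrahedron* will mean an ordered quadruple in $\mathbb P^1$ of volume $+v_3$.

Given flags $F_0,\dots,F_3$ and a multi-index $J=(j_0,\dots,j_3)$, put $F^J=\sum_iF_i^{j_i}$ and $|J|=\sum_i j_i$. Let $\mathbf e_0,\dots,\mathbf e_3$ be the unit multi-indices and $\mathbf 1$ their sum. Call $J\in\{0,\dots,n-1\}^4$ *active* if $F^{J+\mathbf 1}/F^J$ has dimension two and the spaces $F^{J+\mathbf e_i}/F^J$ are four distinct lines in it. Let $z_J$ be the cross-ratio of these lines. The Borel cocycle of Goncharov, as extended in [BBI], is
$$B(F_0,\dots,F_3)=\sum_{J\text{ active}}\operatorname{vol}(z_J).$$

We use the following results of [BBI]. The first two are also restated in [S2, §2].

**(B1)** $B$ is an everywhere defined, alternating, $H$-invariant Borel cocycle. It satisfies $|B|\le bv_3$ and $B(V\xi_0,\dots,V\xi_3)=b\operatorname{vol}(\xi_0,\dots,\xi_3)$.

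**(B2)** The transfer $H^3_b(\Gamma)\to H^3_{cb}(G)$, given by averaging over $\Gamma\backslash G$, sends $\rho^*[B]$ to $\frac{\beta(\rho)}{\operatorname{Vol}M}[\operatorname{vol}]$.

**(B3)** For closed $M$, the number $\beta(\rho)$ is the value on $[M]$ of the pullback of a fixed class in $H^3_c(H;\mathbb R)$.

Put $\operatorname{def}=bv_3-B\ge0$. For a Borel map $\varphi:\mathbb P^1\to\operatorname{Prob}(\mathcal F)$ and a quadruple $T=(\xi_0,\dots,\xi_3)$, put
$$B_\varphi(T)=\int B\,d\varphi_{\xi_0}\cdots d\varphi_{\xi_3},\qquad \operatorname{def}_\varphi(T)=bv_3-B_\varphi(T).$$
The action of $\Gamma$ on $\mathbb P^1$ is amenable. Therefore every $\rho$ admits such a map with $\varphi_{\gamma\xi}=\rho(\gamma)_*\varphi_\xi$ for all $\gamma$ and almost all $\xi$ [Z]. We call it a *boundary map* of $\rho$.

Normalize Haar measure on $G$ so that it projects to hyperbolic volume. Give $K$ and $\mathbb P^1$ their $K$-invariant probability measures. The next formula is essentially contained in [BBI].

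**Lemma 5.** If $\varphi$ is a boundary map of $\rho$, then every regular tetrahedron $T$ satisfies
$$\int_{\Gamma\backslash G}\operatorname{def}_\varphi(gT)\,dg=v_3D(\rho).$$

*Proof.* Pulling back a strict bounded Borel cocycle by a boundary map represents the pullback class [BI]. So $B_\varphi$ represents $\rho^*[B]$. The function
$$I(T)=\int_{\Gamma\backslash G}B_\varphi(gT)\,dg-\beta(\rho)\operatorname{vol}(T)$$
is an everywhere defined, alternating, $G$-invariant cocycle on $(\mathbb P^1)^4$. By (B2) it is a coboundary in the complex of invariant alternating $L^\infty$ cochains.

The group $G$ is transitive on distinct triples, so invariant alternating functions of three variables vanish. Thus $I=0$ almost everywhere. By transitivity again, for every distinct triple we have $I(\eta,\xi_0,\xi_1,\xi_2)=0$ for almost every $\eta$. The cocycle identity with a generic fifth point $\eta$ now gives $I(T)=0$ for every quadruple of distinct points. ∎

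## 3. Almost maximal configurations of flags

Let $U\subset\mathcal F^3$ be the set of triples such that $F_0$ and $F_1$ are opposite and $F_2^1$ lies in none of the hyperplanes $F_0^j+F_1^{n-1-j}$. This set is open and $H$-invariant. It contains $(V\infty,V0,V1)$, and hence the Veronese image of every distinct triple $\xi=(\xi_0,\xi_1,\xi_2)$.

For $F\in U$ there is a unique $f_\xi(F)\in H$ carrying $V\xi_0$, $V\xi_1$, $(V\xi_2)^1$ to $F_0$, $F_1$, $F_2^1$. The map $f_\xi:U\to H$ is smooth and $H$-equivariant. Extend it to a Borel map on $\mathcal F^3$ that satisfies $f_\xi(F)V\xi_0=F_0$ everywhere. Then for all $F$ and $h$,
$$\delta(h,f_\xi(F))\le C_\xi\sum_{i=0}^2d(h^{-1}F_i,V\xi_i).\tag{3}$$
When the sum is small, this follows from smoothness and equivariance. Otherwise it follows from $\delta\le1$.

The next two lemmas are quantitative versions of statements in [BBI] and [S2].

**Lemma 6.** Let $T=(\xi_0,\dots,\xi_3)$ be a regular tetrahedron. For any flags $F_0,\dots,F_3$ there is $h\in H$ with
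$$\max_i d(h^{-1}F_i,V\xi_i)^2\le C_T\operatorname{def}(F_0,\dots,F_3).$$

*Proof.* Write $\operatorname{def}(F_0,\dots,F_3)=\eta^2$. Since $\mathcal F$ is bounded, we may assume that $\eta$ is small, and in particular that $\eta^2<v_3$.

*Step 1: there are at most $b$ active indices.* Let $\Sigma$ be the set of triples of nonnegative integers with sum at most $n-2$. It has $b$ elements. To an active $J$ assign the triple $a\in\Sigma$ defined by
$$a_0+\dots+a_i=\dim(F_0^{j_0}+\dots+F_i^{j_i}),\qquad i=0,1,2.$$
Then $a_0=j_0$, $a_1\le j_1$ and $a_2\le j_2$.

This assignment is injective. Since $F_1^{j_1+1}\not\subset F^J$, the index $j_1$ is the largest $j$ with $\dim(F_0^{j_0}+F_1^j)=a_0+a_1$. In the same way $a$ determines $j_2$. Finally, suppose that active indices $J,J'$ differ only in that $j_3<j_3'$. Then $F^{J'}$ contains $F^{J+\mathbf e_3}$, which has codimension one in $F^{J+\mathbf 1}$. So $F_0^{j_0+1}+F_1^{j_1+1}$ has dimension at most one modulo $F^{J'}$, and $J'$ is not active.

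*Step 2: the flags are in general position.* Since $B>(b-1)v_3$, there are exactly $b$ active indices. Thus $J\mapsto a$ is a bijection onto $\Sigma$, and the same holds after any reordering of the flags. Putting $F_i$ first gives
$$\sum_{J\text{ active}}j_i=\sum_{a\in\Sigma}a_0=\sum_{a\in\Sigma}a_1=\sum_{a\in\Sigma}a_2 .$$
The inequalities $a_1\le j_1$ and $a_2\le j_2$ are therefore equalities. Hence projection to any three coordinates maps the active set bijectively onto $\Sigma$.

The set $\{|J|=n-2\}$ has the same property. Each monomial of $(|J|-n+2)^2$ involves at most two coordinates, so this polynomial has the same sum over both sets, namely zero. The active set is thus exactly $\{|J|=n-2\}$.

For active $J$, the number $\dim F^{J+\mathbf e_i}$ does not depend on $i$. Any two indices $L$ with $|L|=n-1$ are connected by moves $J+\mathbf e_i\mapsto J+\mathbf e_k$. So all these $F^L$ have the dimension of $F_0^{n-1}$. It follows that, for active $J$, we have $\dim F^J=n-2$ and $F^{J+\mathbf e_i+\mathbf e_k}=\mathbb C^n$ when $i\ne k$. Hence $\dim F^L=|L|$ whenever $|L|\le n$.

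By (2), $z_J=\omega+O(\eta)$ for all active $J$. The same reasoning applies to the *model* $(V\xi_0,\dots,V\xi_3)$, which by (B1) has $\eta=0$.

*Step 3: reconstruction.* By Step 2, $(F_0,F_1,F_2)\in U$. After applying an element of $H$, we may assume that $F_0$, $F_1$ and $F_2^1$ agree with the model. Call a subspace $F^L$ *controlled* if it is within $O(\eta)$ of the corresponding subspace of the model. We use three operations:

* taking the intersection of two distinct hyperplanes;
* taking the hyperplane spanned by two distinct codimension-two subspaces that lie in a common hyperplane;
* taking the fourth hyperplane of a pencil, given three distinct members and the cross-ratio.

Each is smooth, hence locally Lipschitz, on its manifold of admissible data.

Call $l_2+l_3$ the *level* of $L$. We show by induction on the level that every hyperplane $F^L$ with $|L|=n-1$ is controlled. Those of level $0$ agree with the model. Suppose that those of level $m$ are controlled. Then so is $F^J=F^{J+\mathbf e_0}\cap F^{J+\mathbf e_1}$ for each active $J$ of level $m$.

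If $m=0$, then $F^{J+\mathbf e_2}$ agrees with the model, and $z_J$ controls $F^{J+\mathbf e_3}$.

If $m\ge1$, let $L$ have level $m+1$. When $l_2,l_3\ge1$, the hyperplane $F^L=F^{L-\mathbf e_2}+F^{L-\mathbf e_3}$ is controlled. When $l_3=0$, write $L=J+\mathbf e_2$. Then $F^{J+\mathbf e_3}$ is controlled by the case just treated, so $z_J$ controls $F^L$. The case $l_2=0$ is symmetric. This completes the induction.

Finally, for $k\neq i$, the space $F_i^j$ is the transverse intersection of the hyperplanes $F_i^l+F_k^{n-1-l}$ with $j\le l\le n-1$. So all four flags are within $O(\eta)$ of the model. ∎

**Lemma 7.** Let $X\subset\mathbb P^1(\mathbb Q(\omega))$ be finite. There is a finite set $\mathcal T$ of regular tetrahedra, with vertex set $Y\supset X$, such that the following holds. For every family of flags $(F_y)_{y\in Y}$ there is $h\in H$ with
$$\max_{y\in Y}d(h^{-1}F_y,Vy)^2\le C_X\,Z,\qquad\text{where } Z=\sum_{T\in\mathcal T}\operatorname{def}\big((F_y)_{y\in T}\big).$$

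*Proof.* Reflections in the faces of the tetrahedron $\{\infty,0,1,\omega\}$ generate a tiling of $\mathbb H^3$. The maps $z+1$, $z+\omega$ and $1/z$ each send this tile to a tile, so they preserve the tiling. By the Euclidean algorithm in $\mathbb Z[\omega]$, every point of $\mathbb P^1(\mathbb Q(\omega))$ is a vertex of the tiling.

Choose a finite set $\mathcal T$ of positively ordered tiles, connected through common faces, whose vertices include $X$. Lemma 6 gives an element $h_T$ for each $T\in\mathcal T$. If $T$ and $T'$ share a face, then (3), applied to that face, gives $\delta(h_T,h_{T'})\le C_X\sqrt Z$. By connectedness, such a bound holds for all pairs of tiles in $\mathcal T$. By (1), any one of the $h_T$ has the required property. ∎

## 4. A rigidity estimate on the sphere

The following estimate is the main step. It involves no lattice and no equivariance.

**Proposition 8.** There are a finite set $\mathcal T$ of regular tetrahedra and a constant $C$ such that every Borel map $\varphi:\mathbb P^1\to\operatorname{Prob}(\mathcal F)$ satisfies
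$$\inf_{h\in H}\int_{\mathbb P^1}\!\int_{\mathcal F}d(h^{-1}F,V\xi)^2\,d\varphi_\xi(F)\,d\xi\ \le\ C\sum_{T\in\mathcal T}\int_K\operatorname{def}_\varphi(kT)\,dk .$$

*Proof.* *Step 1: a spectral gap.* Put $\lambda=(1+4\sqrt{-3})/7$ and
$$s_1=\begin{pmatrix}\lambda&0\\0&\bar\lambda\end{pmatrix},\qquad s_2=\frac15\begin{pmatrix}3&4\\-4&3\end{pmatrix}.$$
These matrices lie in $\mathrm{SU}(2)$ and have entries in $\mathbb Q(\omega)$. Their traces are not algebraic integers, so they have infinite order. Their rotation axes differ, so they generate a dense subgroup.

Bourgain and Gamburd [BG, Theorem 1] prove that finitely many matrices with algebraic entries that generate a dense subgroup of $\mathrm{SU}(d)$ have a spectral gap on $L^2(\mathrm{SU}(d))$. Thus every $m\in L^2(K)$, with mean $\bar m$, satisfies
$$\int_K\|m(k)-\bar m\|^2dk\le C\sum_{j=1}^2\int_K\|m(ks_j)-m(k)\|^2dk.\tag{4}$$
Summing over coordinates extends (4) to functions with values in a separable Hilbert space.

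*Step 2: a Hilbert space embedding.* Choose a nonnegative $\psi\in C_c^\infty(H)$ that attains its maximum only at the identity. Define $\iota:H\to L^2(H)$ by $\iota(h)=\psi(h^{-1}\,\cdot\,)$. No nontrivial left translation preserves $\psi$, so $\iota$ is a smooth injective immersion. The norm $\|\iota(h)-\iota(h')\|$ depends only on $h^{-1}h'$, and it is a positive constant when $h^{-1}h'$ lies outside a compact set. Therefore
$$c\,\delta(h,h')\le\|\iota(h)-\iota(h')\|\le C\,\delta(h,h').\tag{5}$$

*Step 3: almost invariance.* Let $X_0=\{\infty,0,1\}$ and $f=f_{(\infty,0,1)}$. Apply Lemma 7 to $X=X_0\cup s_1X_0\cup s_2X_0$ to obtain $\mathcal T$ and $Y$. Put
$$a(k)=\sum_{T\in\mathcal T}\operatorname{def}_\varphi(kT),\qquad \varepsilon=\int_Ka(k)\,dk.$$
Let $\nu_k\in\operatorname{Prob}(H)$ be the image of $\varphi_{k\infty}\otimes\varphi_{k0}\otimes\varphi_{k1}$ under $F\mapsto f(F)r(k)^{-1}$. Put $m(k)=\int\iota\,d\nu_k$.

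Fix $k$, and choose independent random flags $F_y$, $y\in Y$, with laws $\varphi_{ky}$. The quantity $Z$ of Lemma 7 then has expectation $a(k)$. For $s\in\{\mathrm{id},s_1,s_2\}$, the random element
$$\Theta_s=f(F_{s\infty},F_{s0},F_{s1})\,r(ks)^{-1}$$
has law $\nu_{ks}$.

For each outcome, let $h$ be given by Lemma 7. Since $r(s)$ is an isometry of $\mathcal F$ and $V$ is equivariant, (3) gives
$$\delta\big(\Theta_s,\ h\,r(k)^{-1}\big)=\delta\big(f(F_{s\infty},F_{s0},F_{s1}),\ h\,r(s)\big)\le C\sqrt Z.$$
Hence $\delta(\Theta_{\mathrm{id}},\Theta_{s_j})^2\le CZ$. By (5),
$$\mathbb E\,\|\iota(\Theta_{\mathrm{id}})-\iota(\Theta_{s_j})\|^2\le C\,a(k),\qquad j=1,2.\tag{6}$$

We draw two conclusions from (6). First, Jensen's inequality gives $\|m(k)-m(ks_j)\|^2\le Ca(k)$. Second, $s_2X_0=\{-3/4,\,4/3,\,-7\}$ is disjoint from $X_0$, so $\Theta_{\mathrm{id}}$ and $\Theta_{s_2}$ are independent. The left side of (6) for $j=2$ therefore dominates the variance of $\iota(\Theta_{\mathrm{id}})$, and
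$$\int\|\iota(\theta)-m(k)\|^2d\nu_k(\theta)\le Ca(k).$$

*Step 4: conclusion.* These two bounds and (4) give
$$\int_K\int_H\|\iota(\theta)-\bar m\|^2\,d\nu_k(\theta)\,dk\le C\varepsilon.$$
In particular, some $h_*\in H$ satisfies $\|\iota(h_*)-\bar m\|^2\le C\varepsilon$. By (5),
$$\int_K\int_H\delta(\theta,h_*)^2\,d\nu_k(\theta)\,dk\le C\varepsilon.$$

Since $f(F)V\infty=F_0$, the image of $\nu_k$ under $\theta\mapsto\theta V(k\infty)$ is $\varphi_{k\infty}$. By (1),
$$d\big(h_*^{-1}\theta V(k\infty),V(k\infty)\big)\le C\delta(\theta,h_*).$$
The point $k\infty$ is uniformly distributed on $\mathbb P^1$. Squaring and integrating proves the proposition. ∎

## 5. Proof of Theorem 3

Let $\varphi$ be a boundary map of $\rho$. Define
$$Q(g,h)=\int_{\mathbb P^1}\!\int_{\mathcal F}d(h^{-1}F,V\xi)^2\,d\varphi_{g\xi}(F)\,d\xi,\qquad E(g)=\inf_{h\in H}Q(g,h).$$
The function $Q$ is continuous in $h$, so $E$ is Borel. Changing variables gives
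$$Q\big(\gamma gk,\ \rho(\gamma)h\,r(k)\big)=Q(g,h)\qquad(\gamma\in\Gamma,\ k\in K).\tag{7}$$
Thus $E$ is a function on $M$. Apply Proposition 8 to $\xi\mapsto\varphi_{g\xi}$, integrate over $\Gamma\backslash G$, and use Lemma 5. This gives
$$\int_ME\le C\,D(\rho).\tag{8}$$

Suppose that $d(o,so)\le R$. The Jacobian of $s^{-1}$ on $\mathbb P^1$ and the Lipschitz constant of $r(s)^{-1}$ on $\mathcal F$ are then bounded in terms of $n$ and $R$. Hence
$$Q(gs,h\,r(s))\le C_R\,Q(g,h).\tag{9}$$
In particular, $E(x)\le C_RE(y)$ whenever $d(x,y)\le R$. Averaging over $y\in B_M(x,1)$ and using (8), we get
$$E(x)\le\frac{C\,D(\rho)}{\operatorname{Vol}B_M(x,1)}.\tag{10}$$

Next we show that near-minimizers of $Q(g,\cdot)$ are close to each other:
$$\delta(h,h')^2\le C\big(Q(g,h)+Q(g,h')\big).\tag{11}$$
Indeed, (3) applied to $h\,r(k)$ and to $h'r(k)$ gives, for any flags $F_\infty,F_0,F_1$,
$$\delta(h,h')^2\le C\sum_{y\in\{\infty,0,1\}}\Big(d(h^{-1}F_y,V(ky))^2+d(h'^{-1}F_y,V(ky))^2\Big).$$
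Integrate each $F_y$ against $\varphi_{gky}$, and then integrate over $k\in K$. This proves (11).

For every $g$ there is $h$ with $Q(g,h)\le2E(g)$. This is clear if $E(g)>0$. If $E(g)=0$, a minimizing sequence is Cauchy by (11), and we take its limit.

Fix such an $h$. Let $\gamma\in\Gamma$ satisfy $d(go,\gamma go)\le R$, and put $s=g^{-1}\gamma g$. By (7) and (9),
$$Q(\gamma g,\rho(\gamma)h)\le2E(g),\qquad Q(\gamma g,h\,r(s))\le C_RE(g).$$
Now (11) gives $\delta(h^{-1}\rho(\gamma)h,r(s))^2\le C_RE(g)$. Therefore $\Delta_R(\rho,x)^2\le C_RE(x)$, and Theorem 3 follows from (8) and (10). ∎

Taking $g=\mathrm{id}$ and $R=\max_{\gamma\in S}d(o,\gamma o)$, we obtain
$$\operatorname{dist}_S(\rho)\le C(n,\Gamma,S)\sqrt{D(\rho)}.\tag{12}$$
This already proves Corollary 2.

## 6. The linear bound in Theorem 1

In this section constants may depend on $\Gamma$ and $S$. For closed $M$ the bound follows from Theorem 4, which is proved independently in §7. So assume that $M$ has $p\ge1$ cusps. By (12) and the bound $\operatorname{dist}_S\le1$, we may assume that $D=D(\rho)$ is positive and small.

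Lift the holonomy to $\mathrm{SL}_2(\mathbb C)$, and let $\rho_0:\Gamma\to\mathrm{SL}_n(\mathbb C)$ be the resulting lift of $r|_\Gamma$. By (12), after conjugation $\rho$ is close to $r|_\Gamma$ on $S$. Lift the images of the generators to matrices close to their images under $\rho_0$. Each relator of a finite presentation then maps to a central element close to $I$, hence to $I$. This gives a lift $\tilde\rho$ of $\rho$ that tends to $\rho_0$ as $D\to0$.

Choose a nontrivial element $\gamma_l$ in each cusp group. Let $\sigma_i$ denote the $i$-th elementary symmetric function of the eigenvalues. Menal-Ferrer and Porti [MP, Theorem 1.1] prove that the functions $\sigma_i(\tilde\rho(\gamma_l))$, for $1\le i<n$ and $1\le l\le p$, are holomorphic local coordinates on the $\mathrm{SL}_n(\mathbb C)$-character variety at $[\rho_0]$.

Over irreducible characters, the representation variety is a principal $H$-bundle [LM]. So it has a local holomorphic section through $\rho_0$, and therefore
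$$\operatorname{dist}_S(\rho)\le C\max_{i,l}\big|\sigma_i(\tilde\rho(\gamma_l))-\sigma_i(\rho_0(\gamma_l))\big|.\tag{13}$$

Fix $\gamma=\gamma_l$. All eigenvalues of $\rho_0(\gamma)$ equal the same sign $\epsilon=\pm1$. Write the eigenvalues of $\tilde\rho(\gamma)$ as $\epsilon e^{w_1},\dots,\epsilon e^{w_n}$ with the $w_j$ small. Then $\sum_j w_j=0$.

**Claim.** $|w_j|\le C\sqrt D$ for all $j$.

Use upper half-space coordinates in which $\gamma(z)=z+1$, and let $x_t$ be the point at height $t$ above $0$. For large $t$, the ball $B_M(x_t,1)$ contains the whole part of the cusp between heights $t$ and $e^{1/2}t$. Its volume is therefore at least $ct^{-2}$. Theorem 3 gives
$$\Delta_1(\rho,x_t)\le C_1t\sqrt D .$$
For integers $0\le k\le t$ we have $d(x_t,\gamma^kx_t)\le1$.

The unipotent elements of $G$ that move $o$ by at most $1$ form a compact set. Choose $0<\theta<1/2$ so that every element of $H$ within $2\theta$ of the $r$-image of this set has all its adjoint eigenvalues within $1/2$ of $1$.

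Take $t=\theta/(C_1\sqrt D)$, which is large. Then each difference $w=w_i-w_j$ satisfies
$$|e^{kw}-1|\le\tfrac12\qquad(0\le k\le t).$$
So the principal logarithm of $e^{kw}$ has modulus less than $1$. Since $|w|<1$, induction on $k$ shows that this logarithm equals $kw$. Hence $|w|\le1/\lfloor t\rfloor\le C\sqrt D$. As $\sum_j w_j=0$, the claim follows.

The linear term of each symmetric function now vanishes:
$$\sigma_i(e^{w_1},\dots,e^{w_n})=\binom ni+\binom{n-1}{i-1}\sum_jw_j+O\big(\max_j|w_j|^2\big)=\binom ni+O(D).$$
By (13), $\operatorname{dist}_S(\rho)\le CD$. ∎

## 7. The lower bound in Theorem 4

Constants again depend only on $n$. Let $M$ be closed and put $\ell=\min(1,\operatorname{sys}M)$. Suppose that $D=D(\rho)\le\varepsilon\ell$. We show that $D=0$ if $\varepsilon$ is small enough in terms of $n$. By [BBI], $\rho$ is then conjugate to $r|_\Gamma$.

*Step 1: $E$ is small everywhere.* Let $\mu\le1$ be a Margulis constant. The elements of $\Gamma$ that move a point $x\in\mathbb H^3$ by less than $\mu$ lie in a cyclic loxodromic group. So there are at most $1+2\mu/\ell$ of them. The projection of $B(x,\mu/2)$ to $M$ has at most this multiplicity, and hence $\operatorname{Vol}B_M(x,1)\ge c\ell$. By (10),
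$$\sup_ME\le C\varepsilon.\tag{14}$$

*Step 2: a smooth gauge.* For a smooth map $A$ into $\mathrm{GL}_n(\mathbb C)$, write $W(A)=\operatorname{tr}\big((A^{-1}dA)^{\wedge3}\big)$. We construct a smooth map $A:\mathbb H^3\to\mathrm{SL}_n(\mathbb C)$ such that
$$A(\gamma x)=\rho(\gamma)A(x)r(\gamma)^{-1}\ \text{ in }H,\qquad |W(A)|\le CE^{3/2}.\tag{15}$$

Partition a bounded Borel fundamental domain into finitely many Borel sets $\Omega_j$ of diameter at most $1$. Choose $g_j$ with $g_jo\in\Omega_j$, and choose $h_j$ with $Q(g_j,h_j)\le2E(g_j)$. Define $A_0:\mathbb H^3\to H$ to be $\rho(\gamma)h_j\,r(\gamma g_j)^{-1}$ on $\gamma\Omega_j$. Then $A_0$ has the equivariance required in (15). By (7) and (9),
$$Q\big(g,A_0(go)r(g)\big)\le CE(g)\qquad\text{for all }g\in G.$$

Let $x=go$ and $y\in B(x,2)$. By (9) we also have $Q(g,A_0(y)r(g))\le CE(x)$. So (11) and (14) let us write
$$A_0(y)=A_0(x)\,r(g)N(y)r(g)^{-1},\qquad N(y)\in\mathrm{SL}_n(\mathbb C),\quad\|N(y)-I\|\le C\sqrt{E(x)}.\tag{16}$$

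Fix a smooth $G$-invariant kernel $\kappa(x,y)\ge0$, supported where $d(x,y)<1$, with $\int\kappa(x,y)\,dy=1$. Given $x$, choose a lift $\tilde A_0(x)\in\mathrm{SL}_n(\mathbb C)$ of $A_0(x)$. By (16), for each $y\in B(x,1)$ there is a unique lift $\tilde A_0(y)$ such that all eigenvalues of $\tilde A_0(x)^{-1}\tilde A_0(y)$ are close to $1$. Let $A(x)$ be the projective class of
$$\int\kappa(x,y)\tilde A_0(y)\,dy.$$
This class does not depend on the initial lift. The eigenvalue condition is invariant under conjugation, so $A$ is equivariant.

For $x'$ near $x$, formula (16) gives
$$A(x')=A_0(x)\,r(g)\Big(I+\int\kappa(x',y)\,(N(y)-I)\,dy\Big)r(g)^{-1}.$$
The integral is smooth in $x'$ and has $C^1$ norm $O(\sqrt{E(x)})$. Thus $A$ is a smooth map to $H$. We lift it to $\mathrm{SL}_n(\mathbb C)$, using that $\mathbb H^3$ is simply connected.

At $x$, the form $r(g)^{-1}(A^{-1}dA)\,r(g)$ has norm at most $C\sqrt{E(x)}$. Since the trace is invariant under conjugation, (15) follows.

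*Step 3: the deficit is cubic.* Realize $H/\mathrm{PU}(n)$ as the space of positive Hermitian matrices of determinant one, with the action $h\cdot P=hPh^*$. Its invariant 3-forms are the multiples of $\operatorname{tr}((P^{-1}dP)^{\wedge3})$. By (B3) and the van Est isomorphism, there is a constant $\alpha_n$ such that
$$\beta(\rho)=\alpha_n\int_MW(\Phi)$$
for every smooth $\rho$-equivariant map $\Phi$ from $\mathbb H^3$ to this space.

The map $P(go)=r(g)r(g)^*$ is $r$-equivariant, and $APA^*$ is $\rho$-equivariant. Hence
$$D=\alpha_n\int_M\big(W(P)-W(APA^*)\big).$$

The Maurer–Cartan equations give the Polyakov–Wiegmann identity
$$W(A_1A_2)=W(A_1)+W(A_2)-3\,d\operatorname{tr}(A_1^{-1}dA_1\wedge dA_2\,A_2^{-1}).$$
Applying it twice, we get
$$W(APA^*)-W(P)=W(A)+W(A^*)-3\,d\zeta,$$
where
$$\zeta=\operatorname{tr}\big(A^{-1}dA\wedge d(PA^*)(PA^*)^{-1}\big)+\operatorname{tr}\big(P^{-1}dP\wedge dA^*(A^*)^{-1}\big).$$

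Under $\gamma\in\Gamma$, both factors in the first trace are conjugated by $r(\gamma)$, and both factors in the second are conjugated by $(r(\gamma)^*)^{-1}$. So $\zeta$ descends to $M$, and $\int_Md\zeta=0$. Also $W(A^*)=-\overline{W(A)}$. Now (15), (14) and (8) give
$$D\le C\int_ME^{3/2}\le C\sqrt\varepsilon\int_ME\le C\sqrt\varepsilon\,D .$$
For $\varepsilon$ small in terms of $n$, this forces $D=0$. ∎

## 8. Sharpness

We use Thurston's Dehn filling deformation [T, NZ]. Deform one cusp of a cusped manifold $M$, keeping the other cusps complete. This gives representations $\rho_u:\Gamma\to G$ for small $u\in\mathbb C$. A meridian $\gamma$ and a longitude have complex lengths $u$ and $v=\tau u+O(u^3)$, where $\operatorname{Im}\tau>0$. Neumann and Zagier prove that
$$\operatorname{Vol}(\rho_u)=\operatorname{Vol}M-\tfrac14\operatorname{Im}\tau\,|u|^2+O(|u|^4).\tag{17}$$
By (B1), $\beta(r\circ\rho_u)=b\operatorname{Vol}(\rho_u)$.

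**Sharpness of Theorem 1.** By (17), $D(r\circ\rho_u)$ is comparable to $|u|^2$. On the other hand,
$$1+\operatorname{tr}\operatorname{Ad}\,r(\rho_u(\gamma))=\sum_{i,j=1}^ne^{(i-j)u}=n^2+\frac{u^2}2\sum_{i,j}(i-j)^2+O(u^4).$$
The function $\rho\mapsto\operatorname{tr}\operatorname{Ad}\rho(\gamma)$ is conjugation invariant and locally Lipschitz in the images of the generators. Hence
$$\operatorname{dist}_S(r\circ\rho_u)\ge c|u|^2\ge c'D(r\circ\rho_u).$$

**Sharpness of Theorem 4.** Let $M$ have one cusp, and let $(p,q)$ be coprime integers with $L=|p+q\tau|$ large. For $k=1,2$, let $u_k$ be the small solution of $pu+qv=2\pi ik$. Then $|u_k|=2\pi k/L+O(L^{-3})$.

Both representations $\rho_{u_k}$ kill the slope $(p,q)$. They therefore descend to the filled manifold $M_{p,q}$, with unchanged volumes [D, §2.5], and $\rho_{u_1}$ is its holonomy. For large $L$ the shortest geodesic of $M_{p,q}$ is the core of the filling, which has length $2\pi\operatorname{Im}\tau/L^2+O(L^{-4})$ [NZ]. By (17), the deficit of $r\circ\rho_{u_2}$ on $M_{p,q}$ is
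$$\frac{3\pi^2b\operatorname{Im}\tau}{L^2}+O(L^{-4})=\Big(\frac{3\pi b}2+o(1)\Big)\operatorname{sys}M_{p,q}.$$
It is positive, so this representation is not geometric. This completes the proofs of Theorems 1 and 4. ∎

**Remark.** The theorem of [FS] is stated for representations into $\operatorname{Isom}(\mathbb H^3)$ and for the unsigned volume $\operatorname{Vol}_{FK}$ of [FK], which is an infimum over properly ending equivariant maps. The linear bound holds in that formulation too. By [FS], it suffices to consider $\rho$ near the holonomy. Such a $\rho$ is the holonomy of one of Thurston's deformed structures. Its developing map is an orientation-preserving local diffeomorphism of volume $\beta(\rho)$, and it can be taken to be properly ending. Thus $D(\rho)\le\operatorname{Vol}M-\operatorname{Vol}_{FK}(\rho)$, and Theorem 1 applies.
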